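\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\fvs}{\mathrm{fvs}}
\let\le\leqslant
\let\ge\geqslant

\title{A short proof that sparse graphs with few independent cycles have logarithmic treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is called $\Ok$-free when no $k$ of its cycles are pairwise disjoint and non-adjacent. Bonamy et al.\ showed that if such a graph has $n$ vertices and no $K_{t,t}$ subgraph, then $O_{t,k}(\log n)$ vertices suffice to meet all its cycles. We give a short proof of this theorem whose only outside ingredient is Ramsey's theorem. The key step is that an $\Ok$-free graph of large girth becomes a forest after deleting a small fraction of its edges. These edges are found by cutting along a thin breadth-first layer around a shortest cycle, at most $k-1$ times.
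\end{abstract}

\section{Introduction}\label{sec:intro}

Call two cycles of a graph \emph{independent} if they share no vertex and no edge joins one to the other. A graph is \emph{$\Ok$-free} if it has no $k$ pairwise independent cycles, which amounts to forbidding every disjoint union of $k$ cycles as an induced subgraph. A set of vertices meeting all cycles of a graph $G$ is a \emph{feedback vertex set}, and $\fvs(G)$ denotes the least size of such a set.

The purpose of this paper is to give a simple proof of the following theorem of Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e, and Wesolek.

\begin{theorem}[\cite{BBD}]\label{thm:main}
For all positive integers $k$ and $t$, there is a constant $c$ with the following property. If $G$ is an $\Ok$-free graph with $n\ge 1$ vertices and no $K_{t,t}$ subgraph, then $\fvs(G)\le c\log n$.
\end{theorem}

The treewidth of $G$ never exceeds $\fvs(G)+1$, so the next statement follows.

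\begin{corollary}[\cite{BBD}]\label{cor:tw}
The $n$-vertex $\Ok$-free graphs with no $K_{t,t}$ subgraph have treewidth $O_{t,k}(\log n)$.
\end{corollary}

The logarithm is necessary in both statements, already for $k=2$ and $t=3$~\cite[Theorem~2.1]{BBD}. In contrast, graphs with no $k$ vertex-disjoint cycles have feedback vertex sets of size $O(k\log k)$, by the Erd\H{o}s--P\'osa theorem~\cite{EP}. Ahn, Gollin, Huynh, and Kwon~\cite{AGHK} obtained the same bound for $\Ok$-free graphs when one deletes closed neighborhoods instead of vertices.

Theorem~\ref{thm:main} has several algorithmic uses. It underlies the quasi-polynomial algorithms for \textsc{Maximum Independent Set} and \textsc{3-Coloring} in $\Ok$-free graphs~\cite{BBD}. Nguyen, Scott, and Seymour~\cite{NSS} used it to show that these graphs have polynomially many induced paths, and hence can be recognized in polynomial time.

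\subsection*{Earlier proofs}

We know of two earlier proofs. The original one~\cite{BBD} shows that an $\Ok$-free graph of girth at least 11 has a vertex whose degree is linear in the \emph{cycle rank}, the least number of edges whose deletion leaves a forest. Finding this vertex requires a reduction to the case where a shortest cycle and its neighbors meet all cycles, a decomposition of the remaining forest into subdivided stars and paths, and several applications of the Erd\H{o}s--P\'osa theorem.

The second proof is due to Chudnovsky, Reinald, and Thomass\'e~\cite{CRT}, who extended the theorem from cycles to minor models of any fixed planar graph. In the case of cycles, they alternate between deleting a bounded set of vertices to make the girth large, and shortening paths of degree-2 vertices to shrink the graph by a constant factor. The difficulty is to show that there are enough such paths. For this they use Dvo\v{r}\'ak's theorem on bounded expansion~\cite{Dvo}, linear neighborhood complexity~\cite{GHO}, Korhonen's induced grid theorem for bounded degree~\cite{Kor}, and an analysis of the forest formed by most low-degree vertices. They remark that their argument does not become much simpler when restricted to cycles.

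We keep the alternation of~\cite{CRT} and replace its difficult step by a direct argument, specific to cycles, showing that large girth forces small cycle rank (Theorem~\ref{thm:rank}). This argument is our contribution. It grows out of~\cite[Lemma~4.5]{BBD}, where the first two layers around a shortest cycle are used to bound the average degree by $2k$. We look at many layers and cut along the smallest one, as in Baker's technique~\cite{Bak}. The use of the cycle rank also comes from~\cite{BBD}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prel} proves two standard facts: short cycles can be destroyed by deleting a bounded number of vertices, and a graph of cycle rank $r$ reduces to one with at most $8r$ vertices. In Section~\ref{sec:main} we state Theorem~\ref{thm:rank} and deduce Theorem~\ref{thm:main} from it. Section~\ref{sec:rank} proves Theorem~\ref{thm:rank}, which completes the argument. Section~\ref{sec:further} records two by-products: the high-degree vertex of~\cite{BBD}, and a bound in which the coefficient of $\log n$ is $O(k^3)$.

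\section{Preliminary results}\label{sec:prel}

Graphs are finite and simple, and may be empty. We write $|C|$ for the length of a cycle $C$. The \emph{girth} of a graph is the length of its shortest cycle, and is infinite for a forest. Logarithms are in base 2.

\begin{theorem}[Ramsey~\cite{Ram}]\label{thm:ramsey}
For all positive integers $p$ and $s$, there is an integer $R(p,s)$ such that, whenever the pairs of a set of size at least $R(p,s)$ are colored with $p$ colors, some $s$-element subset has all its pairs of the same color.
\end{theorem}

The first lemma appears in~\cite[Corollary~4.3]{BBD}, where it is proved by counting edges.

\begin{lemma}\label{lem:girth}
For all positive integers $k,t,\ell$, there is a constant $c(k,t,\ell)$ such that every $\Ok$-free graph $G$ with no $K_{t,t}$ subgraph has a set $X$ of at most $c(k,t,\ell)$ vertices for which $G-X$ has girth greater than $\ell$.
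\end{lemma}

\begin{proof}
Take a maximal family $C_1,\dots,C_N$ of vertex-disjoint cycles of length at most $\ell$, and let $X$ consist of their vertices. Then $G-X$ has girth greater than $\ell$ and $|X|\le \ell N$, so it suffices to bound $N$.

Number the vertices of each cycle. Give a pair $i<j$ the color $0$ if $C_i$ and $C_j$ are independent. Otherwise, give it a color $(a,b)$ such that the $a$-th vertex of $C_i$ is adjacent to the $b$-th vertex of $C_j$. No $k$ indices have all their pairs colored $0$, since $G$ is $\Ok$-free. No $2t$ indices have all their pairs colored $(a,b)$, since the $a$-th vertices of the first $t$ cycles and the $b$-th vertices of the last $t$ would form a $K_{t,t}$. Hence $N<R(\ell^2+1,\max\{k,2t\})$.
\end{proof}

We write $r(G)$ for the cycle rank of $G$. It is additive over connected components, and equals $|E(G)|-|V(G)|+1$ when $G$ is connected. A \emph{reduction} is one of the following operations:
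\begin{enumerate}
\item[(R1)] deleting a vertex of degree at most 1;
\item[(R2)] contracting an edge that lies in no triangle and whose two ends have degree 2.
\end{enumerate}
Note that (R2) creates a vertex of degree 2, and can be undone by subdividing an edge.

\begin{lemma}\label{lem:reduce}
Let $t\ge 3$, let $G$ be an $\Ok$-free graph with no $K_{t,t}$ subgraph, and let $H$ be obtained from $G$ by performing reductions until none applies. Then $H$ is $\Ok$-free and has no $K_{t,t}$ subgraph. Moreover,
\[
\fvs(H)=\fvs(G),\qquad r(H)=r(G),\qquad\text{and}\qquad |V(H)|\le 8\,r(G).
\]
\end{lemma}

\begin{proof}
Operation (R1) deletes a vertex that lies on no cycle, so it preserves $\fvs$, $r$, and both hypotheses on $G$. Subdividing an edge changes neither $\fvs$ nor $r$, and keeps independent cycles independent. Thus (R2) preserves $\fvs$, $r$, and $\Ok$-freeness. It creates no $K_{t,t}$, because the new vertex has degree $2<t$.

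It remains to check that $|V(K)|\le 8\,r(K)$ for each component $K$ of $H$. This is clear if $K$ is a triangle, so assume it is not. All degrees in $K$ are at least 2. Let $B$ be the set of its vertices of degree at least 3. Every vertex $v\in V(K)\setminus B$ has a neighbor in $B$. Indeed, otherwise $v$ and its two neighbors all have degree 2; since (R2) does not apply, they form a triangle, which is then all of $K$. As $d+1\le 4(d-2)$ for $d\ge 3$, we get
\[
|V(K)|\le\sum_{v\in B}\bigl(\deg(v)+1\bigr)\le 4\sum_{v\in V(K)}\bigl(\deg(v)-2\bigr)=8\bigl(r(K)-1\bigr).\qedhere
\]
\end{proof}

\section{Logarithmic feedback vertex sets}\label{sec:main}

By Lemma~\ref{lem:reduce}, a graph shrinks considerably if its cycle rank is much smaller than its number of vertices. The next result says that, for $\Ok$-free graphs, large girth is enough to guarantee this.

\begin{theorem}\label{thm:rank}
Let $k$ and $q$ be positive integers. If $G$ is an $n$-vertex $\Ok$-free graph of girth greater than $4q+6$, then $r(G)\le (k-1)n/q$.
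\end{theorem}

We postpone its proof to Section~\ref{sec:rank}, and first derive the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $t$ only weakens the hypothesis, so we may assume that $t\ge 3$. Set $q=16k$ and $\ell=4q+6$, and let $c=c(k,t,\ell)$ be given by Lemma~\ref{lem:girth}. We prove that $\fvs(G)\le c\log n$ by induction on $n$. The case $n=1$ is trivial, so let $n\ge 2$.

By Lemma~\ref{lem:girth}, there is a set $X$ of at most $c$ vertices such that $G-X$ has girth greater than $\ell$. By Theorem~\ref{thm:rank}, $r(G-X)\le n/16$. By Lemma~\ref{lem:reduce}, $G-X$ reduces to an $\Ok$-free graph $H$ with no $K_{t,t}$ subgraph, with at most $n/2$ vertices, and with $\fvs(H)=\fvs(G-X)$. We have $\fvs(H)\le c\log(n/2)$, trivially if $H$ is empty and by induction otherwise. Therefore
\[
\fvs(G)\le |X|+\fvs(H)\le c+c\log(n/2)=c\log n.\qedhere
\]
\end{proof}

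\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

We use induction on $k$. If $G$ is a forest, and in particular if $k=1$, then $r(G)=0$. Otherwise, let $C$ be a shortest cycle of $G$, and let $L_i$ be the set of vertices at distance exactly $i$ from $C$, so that $L_0=V(C)$.

For $1\le i\le q+1$ and each vertex of $L_i$, choose one edge joining it to $L_{i-1}$. Let $U$ be the graph formed by $C$ and the chosen edges. Its vertex set is $L_0\cup\dots\cup L_{q+1}$, and its only cycle is $C$. Any two vertices of $U$ are joined in $U$ by a path of length at most $|C|/2+2(q+1)$. Hence an edge of $G$ with both ends in $V(U)$ that does not belong to $U$ would close a cycle of length at most
\[
|C|/2+2q+3<|C|,
\]
where the inequality holds because $|C|>4q+6$. This contradicts the choice of $C$, so $U$ is an induced subgraph of $G$.

The $q$ layers $L_2,\dots,L_{q+1}$ contain at most $n-|C|\le n-q$ vertices in total, so one of them, say $L_j$, satisfies $|L_j|+1\le n/q$. Since $U$ is induced, exactly $|L_j|$ edges of $G$ join $L_{j-1}$ to $L_j$. Delete these edges, together with one edge of $C$. In the resulting graph, $L_0\cup\dots\cup L_{j-1}$ is the vertex set of a component, and this component is a tree. As $j\ge 2$, every surviving cycle lies in $G'=G-(L_0\cup L_1)$.

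Every cycle of $G'$ is independent from $C$, so $G'$ is $\mathcal{O}_{k-1}$-free. Its girth is still greater than $4q+6$, and the induction hypothesis gives
\[
r(G)\le |L_j|+1+r(G')\le \frac nq+\frac{(k-2)n}{q}=\frac{(k-1)n}{q}.
\]
This proves Theorem~\ref{thm:rank}, and with it Theorem~\ref{thm:main}.\hfill$\Box$

\section{Further consequences}\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm:main}. We keep the values $t\ge 3$, $q=16k$, $\ell=4q+6$, and $c=c(k,t,\ell)$ of Section~\ref{sec:main}, and write $\Delta(G)$ for the maximum degree of $G$.

Graphs of girth at least 11 have no $K_{3,3}$ subgraph, so our first corollary contains the central step of the original proof~\cite[Theorem~5.3]{BBD}.

\begin{corollary}
If $G$ is $\Ok$-free and has no $K_{t,t}$ subgraph, then $r(G)\le 2c\,\Delta(G)$.
\end{corollary}

\begin{proof}
Let $H$ be as in Lemma~\ref{lem:reduce}, and let $X$ be given by Lemma~\ref{lem:girth} applied to $H$. By Theorem~\ref{thm:rank}, $r(H-X)\le |V(H)|/16\le r(G)/2$. Reductions do not increase the maximum degree, so at most $c\,\Delta(G)$ edges of $H$ meet $X$. Thus $r(G)=r(H)\le r(G)/2+c\,\Delta(G)$.
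\end{proof}

The coefficient of $\log n$ produced by the proof in~\cite{BBD} grows exponentially with $k$. Ours can be made polynomial by using Ramsey's theorem only in the first round. A graph is \emph{$2$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most 2.

\begin{corollary}
If $G$ is an $n$-vertex $\Ok$-free graph with no $K_{t,t}$ subgraph, then $\fvs(G)\le c+O(k^3\log n)$, where the implicit constant is absolute.
\end{corollary}

\begin{proof}
Let $X$ be given by Lemma~\ref{lem:girth}. By Theorem~\ref{thm:rank}, an induced subgraph of $G-X$ with $p\ge 1$ vertices has fewer than $p+p/16$ edges, so $G-X$ is 2-degenerate. The class of 2-degenerate $\Ok$-free graphs excludes $K_{3,3}$. It is closed under vertex deletion, and under (R2) since the new vertex has degree 2. We can therefore run the induction of Section~\ref{sec:main} inside this class, starting from $G-X$. It suffices to show that in this class, the set constructed in Lemma~\ref{lem:girth} has size $O(k^3)$.

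In a 2-degenerate graph, the vertices of $N$ disjoint cycles of length at most $\ell$ span at most $2\ell N$ edges. So the auxiliary graph on these cycles, in which two cycles are adjacent when they are not independent, has average degree at most $4\ell$. By Tur\'an's theorem~\cite{Tur}, an $N$-vertex graph of average degree at most $d$ has an independent set of size at least $N/(d+1)$. Hence $N<k(4\ell+1)$, and the cycles have at most $\ell N=O(k^3)$ vertices.
\end{proof}

\end{document}
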